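\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\Large Failure of the Monge ansatz for all nontrivial radial pair potentials, the distance between the Monge and Kantorovich polytopes, and the $N$-electron Coulomb problem}

\bigskip Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} The Monge ansatz in symmetric multi-marginal optimal transport is known to fail for three marginals and some particular pair potentials. We determine all continuous radial pair potentials for which it holds, for any number $N\ge3$ of marginals and any dimension $d\ge2$. It holds on every finite subset of $\R^d$ if and only if the potential is minimal at distance zero, in which case the diagonal plan is trivially optimal. For every other potential which is smooth away from zero, including the Coulomb potential, we also construct a smooth density none of whose optimal plans is carried by finitely many graphs. Finally, the reduced Monge and Kantorovich polytopes for $N$ marginals and $\ell$ sites are at total variation distance at least $1/750$ whenever $N,\ell\ge3$. Thus the worst-case error of the ansatz has the largest possible order, uniformly in $N$ and $\ell$.

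\section{Introduction}

Which interactions between $N$ identical particles admit a deterministic optimal transport plan, whatever the marginal? A pair potential which is smallest at distance zero certainly does, since one can put all particles at the same point. We show that for radial potentials, $N\ge3$ and dimension $d\ge2$, {\it there is no other example}.

Our starting point is the paper of Friesecke \cite{Fr19}. He computed the relevant polytopes of plans for $N=3$ marginals and $\ell=3$ sites, and deduced that the Monge ansatz fails for a Frenkel-Kontorova potential. For $N=\ell=3$ he also proved that it holds for every repulsive potential. He asked whether such positive results extend to larger or continuous state spaces, how large the error of the ansatz can be, and for which costs the error vanishes. V\"ogler \cite{Vo21} computed the polytopes for further small values of $N$ and $\ell$, and justified the ansatz for strong on-site repulsion when $N\equiv0,\pm1$ mod $\ell$. Emami and Pass \cite{EP24} gave a finite counterexample for the quadratic cost with three different marginals.

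For equal, absolutely continuous marginals and $N=3$, nonexistence of Monge minimizers was shown for the repulsive harmonic cost in \cite{GKR19} and for a quartic potential in \cite{Fr19}. The closest earlier result is the recent preprint \cite{OA26}, which does the same for $N=3$ and the potentials $r^{-s}$, $s>0$, in $d\ge2$. This settled the three-electron case of a well-known problem of density functional theory \cite{FGG23}. The optimal plan constructed there is carried by finitely many graphs.

\head{The transport problem.} By a {\it potential} we mean a continuous function $v:[0,\infty)\to\R\cup\{+\infty\}$ which is finite on $(0,\infty)$. Given a compactly supported probability measure $\rho$ on $\R^d$, the Kantorovich problem is to minimize
\begin{equation}\label{cost}
\calC[\gamma]=\int c\,d\gamma,\qquad c(x_1,\dots,x_N)=\sum_{i<j}v(|x_i-x_j|),
\end{equation}
over {\it plans}, i.e.\ probability measures $\gamma$ on $(\R^d)^N$ all of whose marginals equal $\rho$. A plan is a {\it Monge state} if it is concentrated on a graph $\{(x,T(x)):x\in\R^d\}$ with $T:\R^d\to(\R^d)^{N-1}$ Borel. On a finite set $X=\{a_1,\dots,a_\ell\}$ we always take $\rho$ uniform. The Monge states are then
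\begin{equation}\label{monge}
\frac1\ell\sum_{\nu=1}^\ell\delta_{a_{\tau_1(\nu)}}\otimes\dots\otimes\delta_{a_{\tau_N(\nu)}},\qquad \tau_1,\dots,\tau_N\text{ permutations}.
\end{equation}
Symmetrization over the $N$ coordinates does not change the cost, so excluding Monge minimizers also excludes symmetrized ones.

\head{Molecules and polytopes.} Following \cite{Fr19}, we call a point of $(\R^d)^N$ a {\it molecule} and its coordinates {\it particles}. A Monge state \eqref{monge} consists of $\ell$ molecules which together occupy each site $N$ times. The {\it reduced Kantorovich polytope} is the set of two-point marginals of symmetric plans on $X^N$. The {\it reduced Monge polytope} is the convex hull of the two-point marginals of symmetrized Monge states. Let $\Delta(N,\ell)\in[0,1]$ be the Hausdorff distance of these polytopes in the metric $\max_{A\subseteq X^2}|\mu(A)-\mu'(A)|$.

\head{The results.} We first classify the potentials for which the ansatz is exact.

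\begin{theorem}\label{T:finite}
Let $N\ge3$ and $d\ge2$. For a potential $v$ the following are equivalent.

\noindent{\rm(i)} On every finite set $X\subset\R^d$, problem \eqref{cost} has a Monge minimizer.

\noindent{\rm(ii)} $v(0)\le v(r)$ for all $r>0$.

\noindent If {\rm(ii)} fails, there is a set of $\ell=27pN$ points on which the Kantorovich minimum is finite and smaller than the cost of every Monge state. Here $p$ is the least positive integer not dividing $N(N-2)$. This property is stable under small displacements of the points.
\end{theorem}

For continuous marginals, even finitely many maps do not suffice.

\begin{theorem}\label{T:smooth}
Let $N\ge3$ and $d\ge2$, and let $v$ be a potential which is $C^\infty$ on $(0,\infty)$ and violates {\rm(ii)}. There is a probability density $\rho$ with $\sqrt\rho\in C_c^\infty(\R^d)$ such that the Kantorovich minimum is finite and attained, and no minimizer is concentrated on a finite union of graphs. In particular, there is no Monge minimizer.
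\end{theorem}

Lastly, we extend the counterexample of \cite{Fr19} to the whole range of $N$ and $\ell$, with an error of optimal order.

\begin{theorem}\label{T:gap}
Let $N,\ell\ge2$. Then $\Delta(N,\ell)=0$ if $N=2$ or $\ell=2$, and $\Delta(N,\ell)\ge1/750$ otherwise. Moreover, for all $N,\ell\ge3$ there is a set $X\subset\Z$ of $\ell$ points on which, for the Frenkel-Kontorova potential $v(r)=(r-\frac34)^2$, the cost of every Monge state exceeds the Kantorovich minimum by more than $N^2/1000$.
\end{theorem}

We add four comments.

\smallskip\noindent
1) Theorems \ref{T:finite} and \ref{T:smooth} apply, for every $N\ge3$, to the Coulomb, Riesz, logarithmic, Yukawa, Lennard-Jones and Frenkel-Kontorova potentials, and to $-r^q$ for all $q>0$. In particular, the three-site results of \cite[Section 4]{Fr19} extend to general state spaces for no continuous strictly decreasing potential.

\smallskip\noindent
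2) Neither $N\ge3$ nor $d\ge2$ can be dropped from Theorem \ref{T:finite}. For $N=2$, (i) always holds by the Birkhoff-von Neumann theorem. On the line, (i) holds for $v(r)=-r$, by a discrete form of the construction in \cite{CDD15}. Indeed, $c=-\int n(x)(N-n(x))\,dx$, where $n(x)$ counts the particles to the left of $x$ and has a prescribed mean. List the sites in increasing order, each $N$ times, and deal them cyclically to $\ell$ molecules. Then each $n(x)$ takes at most two consecutive values, which is optimal by convexity. The occupation matrix has all line sums equal to $N$, so it is a sum of $N$ permutation matrices.

\smallskip\noindent
3) We have $p=2$ for odd $N$, and $p=O(\log N)$ in general by Chebyshev's estimate for $\operatorname{lcm}(1,\dots,p-1)$. If $v(0)=\infty$, finite cost requires $\ell\ge N$. So the number of sites is then optimal up to a logarithmic factor.

\smallskip\noindent
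4) We do not classify the potentials on the line, and we have not optimized the constants. The densities in Theorem \ref{T:smooth} have disconnected support; we make no claim about strictly positive ones.

\section{Fractional packings for arbitrary potentials}\label{S:finite}

Under (ii) the diagonal plan minimizes $c$ pointwise, so (i) holds. In this section and in Section \ref{S:smooth} we assume that (ii) fails. Pick $r_2$ with $v(r_2)<v(0)$ and a level strictly between these two values. Let $r_1$ be the last point before $r_2$ at which $v$ takes this level. Then
\begin{equation}\label{r12}
0<r_1<r_2,\qquad v(r)<v(r_1)<v(0)\quad\text{for all }r\in(r_1,r_2].
\end{equation}
Call $v$ {\it sticky} if $v\ge v(0)$ in a neighbourhood of $0$; this forces $v(0)<\infty$. Put
\[
(k,s)=\begin{cases}(3,N-2)&\text{if $v$ is sticky},\\ (N,1)&\text{otherwise},\end{cases}
\qquad n=(n_1,\dots,n_k)=(s,1,\dots,1).
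\]
Given sites $z_1,\dots,z_k$ and an {\it occupation vector} $n'\in\Z_{\ge0}^k$ with sum $N$, let $E(n')$ be the cost of the molecule with $n_i'$ particles at $z_i$. The first ingredient is that $n$ can be made the unique ground state in an external field.

\begin{lemma}\label{L:pin}
Let $z_1,z_2,z_3$ be an equilateral triangle of side $r_0$ with $v(r_0)<v(0)$. There are distinct points $z_4,\dots,z_k$ on the open segment $(z_1,z_2)$, as close to $z_1$ as we please, and $w\in\R^k$, such that $E(n)=w\cdot n$ and $E(n')>w\cdot n'$ for all occupation vectors $n'\ne n$.
\end{lemma}

The second ingredient concerns three particles near the corners of such a triangle. Let $I_1,I_2,I_3$ be disjoint finite sets of {\it labels}. A {\it weighting} is a function $y:I_1\times I_2\times I_3\to[0,\infty)$. Its {\it marginal} assigns to each label the total weight of the triples containing it.

\begin{proposition}\label{P:three}
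Let $p\ge2$, $D=27p$, and let $K$ be a positive integer not divisible by $p$. There exist label sets, a weighting $\alpha$ of total mass $D$ whose marginal $m$ has positive integer values, an equilateral triangle $z_1,z_2,z_3$ of side $r_0\in(r_1,r_2)$, and points $x_\eps(t)\to z_i$ $(t\in I_i,\ \eps\to0)$ with the following property. For $T=(t_1,t_2,t_3)$ set
\[
W_\eps(T)=\sum_{1\le i<j\le3}n_in_j\,v(|x_\eps(t_i)-x_\eps(t_j)|).
\]
Then for all small $\eps>0$, every integer weighting $y$ with marginal $Km$ satisfies
\begin{equation}\label{three}
\sum_Ty(T)W_\eps(T)>K\sum_T\alpha(T)W_\eps(T).
\end{equation}
\end{proposition}

Before proving these statements we show how they combine.

\head{Proof of Theorem \ref{T:finite}.} Apply Proposition \ref{P:three} with $K=sN$. This number divides $N(N-2)$, so it is not divisible by $p$. Then apply Lemma \ref{L:pin} to the resulting triangle.

We first allow the list $a_1,\dots,a_\ell$ to have repetitions, and regard plans and Monge states as measures on tuples of list entries. List $x_\eps(t)$ exactly $n_im(t)$ times for $t\in I_i$, $i\le3$, and list each of $z_4,\dots,z_k$ exactly $D$ times. The $i$th {\it cluster}, formed by the entries tending to $z_i$, has $n_iD$ entries. Hence $\ell=ND$.

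Define a plan $\gamma$ as follows. Draw $T$ with probability $\alpha(T)/D$. Put $n_i$ particles on the label $t_i$ for $i\le3$, and one particle on each of $z_4,\dots,z_k$. Let each particle choose uniformly among the corresponding list entries, and symmetrize. Each entry has mean occupation $1/D=N/\ell$, as required. The cost is finite and tends to $E(n)$ as $\eps\to0$.

Consider any of the finitely many Monge states. Let $n^\nu$ record how many particles of its $\nu$th molecule lie in each cluster. The average of the $n^\nu$ is $n$. If some $n^\nu\neq n$, the cost tends to $\ell^{-1}\sum_\nu E(n^\nu)>w\cdot n=E(n)$, and so it exceeds $\calC[\gamma]$ for small $\eps$.

Suppose now that all $n^\nu=n$. Each molecule yields $s$ triples of labels, one for each of its particles in the first cluster. Together these form an integer weighting $y$ with marginal $sNm=Km$. The contribution of the pairs involving $z_4,\dots,z_k$ is fixed by the marginals, so it is the same as for $\gamma$. Pairs inside the first cluster occur only for sticky $v$. For small $\eps$ they cost at least $v(0)$ each, which is their cost under $\gamma$. Thus the cost of the Monge state minus $\calC[\gamma]$ is at least
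\[
\frac1{s\ell}\sum_Ty(T)W_\eps(T)-\frac1D\sum_T\alpha(T)W_\eps(T).
\]
Since $s\ell=KD$, this is positive by \eqref{three}.

Fix a small $\eps$. The costs of $\gamma$ and of the Monge states are continuous functions of $(a_1,\dots,a_\ell)$ with values in $\R\cup\{+\infty\}$. So the strict inequalities persist in a neighbourhood of our list, and this neighbourhood contains lists of distinct points. \qed

\head{Proof of Lemma \ref{L:pin}.} It suffices to make $n$ the unique minimizer of $E(n')-w\cdot n'$, since a common constant can then be added to the $w_i$. If $v(0)=\infty$, then $k=N$ and $n$ is the only vector of finite cost. Let $v(0)<\infty$. On the three sites $z_1,z_2,z_3$ we have
\[
E(n')=\text{const}+\tfrac12\bigl(v(0)-v(r_0)\bigr)|n'|^2,
\]
so a suitable $w$ singles out $(N-2,1,1)$. This settles the sticky case.

Otherwise $\beta=v(0)-v(r)$ is positive for arbitrarily small $r$, and we split off particles from $z_1$ one at a time. Suppose that $w$ singles out a vector $\bar n$ with $\bar n_1\ge2$. Add a site $z'$ on the segment at such a distance $r$ from $z_1$, with field $w_1+t$. Consider the vectors obtained from $\bar n$ by moving $j$ particles from $z_1$ to $z'$. On these,
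\[
E(n')-w\cdot n'=\beta j^2+(b_r-t)j+\text{const},\qquad \beta,b_r\to0\text{ as }r\to0.
\]
For $t=b_r+2\beta$ the unique minimum is at $j=1$. As $r\to0$, the value at any vector tends to the old value at the vector obtained by merging $z'$ with $z_1$. Hence all remaining vectors have larger values when $r$ is small. After $N-3$ steps we reach $n=(1,\dots,1)$. \qed

\medskip
The proof of Proposition \ref{P:three} uses a complex with $p$-torsion. Links between homology and fractional vertices are classical \cite{Bo76,DHK11}, as are large denominators in three-index transportation problems \cite{DO06}. The task here is to realize such an obstruction with a prescribed, possibly nowhere differentiable potential. Step 3 imitates the repulsive harmonic cost (see \cite{Pa15,GKR19}), and Step 4 builds unit distances from sums of unit vectors, as in \cite{EHT65}.

\head{Proof of Proposition \ref{P:three}.}
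{\it Step 1: the labels.} Take vertices $O$, $P_t$ ($t\in\Z/3\Z$) and $R_t$ ($t\in\Z/3p\Z$), and the $9p$ cyclically oriented faces
\[
(P_t,P_{t+1},R_t),\qquad(R_t,P_{t+1},R_{t+1}),\qquad(R_t,R_{t+1},O),\qquad t\in\Z/3p\Z.
\]
This is a disc whose rim is wound $p$ times around the cycle $P_0P_1P_2$. Each rim edge $P_tP_{t+1}$ lies in $p$ faces, always with the same orientation. Every other edge lies in two faces, with opposite orientations, and any two faces are joined by a chain of such edges.

Let $I_1$ consist of the ordered pairs $ij$ of adjacent vertices. Let $I_2$ and $I_3$ be copies of the set of pairs $Fi$, where $F$ is a face and $i\in F$. Call the triple
\begin{equation}\label{triple}
T=(ij,\ Fi',\ Gj')
\end{equation}
{\it good} if $i'=i$, $j'=j$ and $F=G$, and {\it bad} otherwise. A good triple is {\it positive} if $i\to j$ follows the orientation of $F$, and {\it negative} if not. Let $\alpha$ equal $1/p$ on positive triples, $1-1/p$ on negative ones, and $0$ on bad ones. Its mass is $3\cdot9p=D$. Its marginal $m$ equals $p-1$ on the three reversed rim edges and $1$ on all other labels.

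Suppose that $y$ has marginal $Km$ and vanishes on bad triples. The six good triples of a face $F$ form a cycle in which positive and negative triples alternate and neighbours share a label of $I_2$ or $I_3$. The marginal conditions at these labels force $y$ to have a common value $y_F$ on the positive triples and the value $K-y_F$ on the negative ones. At a non-rim edge between $F$ and $G$ we get $y_F+K-y_G=K$, so $y_F$ does not depend on $F$. At a rim edge we get $py_F=K$. Since $p\nmid K$, we conclude:
\begin{equation}\label{bad}
\text{every integer weighting with marginal $Km$ charges a bad triple.}
\end{equation}

We shall choose the points so that
\begin{equation}\label{expand}
W_\eps(T)\ge\sum_{i=1}^3\phi_\eps(t_i)+\eps^2e(T)+o(\eps^2),
\end{equation}
where equality holds and $e(T)=0$ for good $T$, and where $\sum_Ty(T)e(T)>0$ for all integer $y$ with marginal $Km$. This implies \eqref{three}, because the terms $\phi_\eps$ cancel and there are only finitely many $y$.

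\smallskip\noindent{\it Step 2: an alternative for $v$.} Let $L>0$. Its value will be fixed in Step 4 and depends only on $r_1,p,s,K$. We claim that at some $r_0\in(r_1,r_2)$ one of the following holds.
\begin{itemize}
\item[(A)] $v$ has a second-order Taylor expansion at $r_0$, with $v'(r_0)\ne0$.
\item[(B)] For some $\kappa>0$ and all $r$ near $r_0$,
\[
v(r)\ge\psi(r):=v(r_0)+\kappa(e^{-Lr}-e^{-Lr_0}).
\]
\end{itemize}
Write $v(r)=g(e^{-Lr})$ on $[r_1,r_2]$. By \eqref{r12}, $g$ is nonconstant and maximal at the right endpoint of its interval. If $g$ is concave, it has a second-order expansion almost everywhere, and $g'\neq0$ on a set of positive measure. This gives (A).

If $g$ is not concave, it lies somewhere strictly below a chord $\chi$ of nonnegative slope, over an interval $[t',t'']$. This is clear if $g$ is nondecreasing. Otherwise there are $t'<t$ with $g(t')>g(t)$, and we take for $t''$ the right endpoint. For small $\eta>0$, the function $g(t)-\chi(t)-\eta(t-t')^2$ attains its minimum over $[t',t'']$ at an interior point $t_0$. Near $t_0$ we therefore have $g(t)\ge g(t_0)+\kappa(t-t_0)$ with $\kappa=\chi'+2\eta(t_0-t')>0$. This is (B).

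We now work in a plane in $\R^d$, identified with $\mathbb C$. Put $\omega=e^{\mathrm i\pi/3}$ and $(z_1,z_2,z_3)=(0,r_0,r_0\omega)$.

\smallskip\noindent{\it Step 3: case} (A). Let $e_{ij}$ be the unit vector along $z_i-z_j$. The function $v(|\cdot|)$ has a second-order expansion at $z_i-z_j$, with Hessian
\begin{equation}\label{hess}
H_{ij}=v''(r)\,e_{ij}e_{ij}^T+\frac{v'(r)}{r}\,(I-e_{ij}e_{ij}^T),\qquad r=|z_i-z_j|.
\end{equation}
For $h_1,h_2,h_3\in\R^2$ put $J_{ij}=-n_in_j\,h_i\cdot H_{ij}h_j$. The polynomials $J_{12}$ and $\det(H_{13}h_1,H_{23}h_2)$ in $(h_1,h_2)$ are not identically zero; for the second, take $h_1\perp e_{13}$ and $h_2\perp e_{23}$. Choose $h_1,h_2$ such that both are nonzero, and rescale $h_1$ to get $J_{12}=2$. We can then solve $J_{13}=J_{23}=2$ for $h_3$.

Attach real numbers $\beta_i,\beta_i'$ to the vertices and $\beta_F''$ to the faces, jointly linearly independent over $\mathbb Q$. Define
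\[
\xi(ij)=-\beta_i-\beta_j'\ \text{ on }I_1,\quad
\xi(Fi)=\beta_i+\beta_F''\ \text{ on }I_2,\quad
\xi(Gj)=\beta_j'-\beta_G''\ \text{ on }I_3,
\]
and $x_\eps(t)=z_i+\eps\xi(t)h_i$ for $t\in I_i$. Up to order $\eps^2$, the only terms of $W_\eps(T)$ involving two labels are $2\eps^2\xi(t_i)\xi(t_j)$. So \eqref{expand} holds with equality for
\[
e(T)=\bigl(\xi(t_1)+\xi(t_2)+\xi(t_3)\bigr)^2.
\]
This vanishes exactly on good triples, and \eqref{bad} finishes this case.

\smallskip\noindent{\it Step 4: case} (B). Here we have no useful upper bound on $v$ near $r_0$, so all good triples must be {\it exactly} equilateral with side $r_0$. Attach distinct powers of two $\theta_i\ge1$ to the vertices. Put $q_i=e^{\mathrm i\eps\theta_i}$, $Q_F=\sum_{i\in F}q_i$ and $\Theta_F=\sum_{i\in F}\theta_i$. Define
\begin{align*}
x_\eps(ij)&=r_0[(q_j-1)+(q_i-1)\omega]&&\text{on }I_1,\\
x_\eps(Fi)&=r_0[(Q_F-q_i-1)+(q_i-1)\omega]&&\text{on }I_2,\\
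x_\eps(Gj)&=r_0[(q_j-1)+(Q_G-q_j-1)\omega]&&\text{on }I_3.
\end{align*}
These points tend to $z_1,z_2,z_3$. Since $\omega-1=\omega^2$, the points $x_1,x_2,x_3$ of the triple \eqref{triple} satisfy
\begin{align*}
x_2-x_1&=r_0\,[(Q_F-q_{i'}-q_j)+(q_{i'}-q_i)\omega],\\
x_3-x_1&=r_0\omega\,[(Q_G-q_i-q_{j'})+(q_{j'}-q_j)\bar\omega],\\
x_3-x_2&=r_0\omega^2[(Q_F-q_{i'}-q_{j'})+(Q_G-Q_F)\bar\omega].
\end{align*}
For a good triple with $F=\{i,j,h\}$, each bracket equals $q_h$, which has modulus one. In general, $|x_a-x_b|=r_0(1+\eps\delta_{ab}+\eps^2\delta'_{ab}+O(\eps^3))$, where
\[
(\delta_{12},\delta_{13},\delta_{23})=\tfrac{\sqrt3}2\,(\theta_i-\theta_{i'},\ \theta_{j'}-\theta_j,\ \Theta_G-\Theta_F)
\]
and $\delta'_{ab}$ depends only on $T$. Each $\delta_{ab}$ is a sum of functions of single labels, and for a bad triple some $\delta_{ab}^2\ge\frac34$.

Let $\mu=-r_0\psi'(r_0)>0$ and note that $\psi''=-L\psi'$. Replacing $v$ by $\psi$ and expanding gives \eqref{expand} with
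\[
e(T)=\mu\sum_{a<b}n_an_b\bigl(\tfrac12Lr_0\,\delta_{ab}^2-\delta_{ab}'\bigr).
\]
For good $T$ all sides equal $r_0$, so equality holds and $e(T)=0$. The constant $C=\max_T|\sum_{a<b}n_an_b\delta'_{ab}|$ depends only on $p$ and $s$. By \eqref{bad},
\[
\sum_Ty(T)e(T)\ge\mu\bigl(\tfrac38Lr_1-KDC\bigr).
\]
This is positive once we fix $L>8KDC/(3r_1)$. \qed

\section{The distance between the Monge and Kantorovich polytopes}

For a symmetric function $v:X^2\to[0,1]$, consider the cost $\sum_{i<j}v(x_i,x_j)$. Its integral against a symmetric plan is $\binom N2$ times the integral of $v$ against the two-point marginal. The minimax theorem therefore gives
\begin{equation}\label{dual}
\binom N2\Delta(N,\ell)=\max_{0\le v\le1}\bigl(\text{Monge minimum}-\text{Kantorovich minimum}\bigr).
\end{equation}
So the questions of \cite[Section 3]{Fr19} on the difference of the polytopes and on the worst-case error can be treated together.

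\head{Proof of Theorem \ref{T:gap}.} The cases with $\Delta=0$ are elementary, and are included for completeness (compare \cite{Fr19,Vo21}). For $N=2$ we use the Birkhoff-von Neumann theorem. For $\ell=2$ the cost is a quadratic polynomial in the occupation number of the first site, whose mean is $N/2$. It is minimized by the equal mixture of the values $0,N$ if it is concave, and of $\lfloor N/2\rfloor,\lceil N/2\rceil$ if it is convex. Both mixtures are realized by Monge states.

Let $N,\ell\ge3$, $q=\lfloor\ell/3\rfloor$ and $f=\lfloor N/3\rfloor$. Then $q\ge\ell/5$, $f\ge N/5$ and $2f+1\le N$. Let $X$ consist of the following {\it blocks}: the triples $\{4j+1,4j+2,4j+3\}$ for $0\le j<q$, and $\ell-3q$ of the singletons $\{-1\},\{-3\}$. Different blocks have distance at least $2$. After subtracting a constant, the Frenkel-Kontorova potential satisfies
\begin{equation}\label{FK}
v(0)=0,\qquad v(1)=-\tfrac12,\qquad v(2)=1,\qquad v(r)\ge1\ \text{ for }r\ge2,
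\end{equation}
and we use nothing else about it.

\smallskip\noindent{\it The Kantorovich minimum.} Given a molecule and a triple, let $n_1,n_2,n_3$ now denote the occupation numbers of its three sites, and let $t$ be their sum. Put
\begin{gather*}
H=\Bigl(n_2-\frac{ft}N\Bigr)\Bigl(n_2-\frac{(f+1)t}N\Bigr),\qquad Q=H+2n_1n_3+t(N-t),\\
\Lambda=(2f+1-N)n_2-\frac{f(f+1)t}N.
\end{gather*}
Twice the energy inside the triple is $-n_2(t-n_2)+2n_1n_3$. Twice the energy between blocks is at least $\sum_{\rm triples}t(N-t)$. Moreover,
\[
-n_2(t-n_2)-H-\Lambda=(N-t)\Bigl[\frac{(N-2f-1)n_2}{N}+\frac{f(f+1)t}{N^2}\Bigr]\ge0.
\]
Hence $2c\ge\sum_{\rm triples}(\Lambda+Q)$, with equality for molecules contained in one block. If $t\in\{0,N\}$, then $H\ge0$ by integrality. Otherwise $H\ge-\frac14$ and $t(N-t)\ge2$. It follows that
\begin{equation}\label{Q}
Q\ge2n_1n_3+\tfrac78\,t(N-t)\ge0,\qquad \sqrt Q\ge\frac{ft}N-n_2.
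\end{equation}

Choose a block with probability proportional to its size, and put the whole molecule in it. In a triple, let $n_2\in\{f,f+1\}$ have mean $N/3$, and put all other particles on one of the two outer sites, chosen by a fair coin. After symmetrization this is a plan on whose support every $Q$ vanishes. The mean of $\Lambda$ is fixed by the marginals, so this plan is optimal. The cost of a Monge state exceeds the minimum by at least
\begin{equation}\label{excess}
\frac1{2\ell}\sum_{\rm triples}\Sigma,\qquad\Sigma=\sum_{\nu=1}^\ell Q^\nu,
\end{equation}
where the superscript $\nu$ refers to its $\nu$th molecule.

\smallskip\noindent{\it The Monge states.} We claim that $\Sigma>N^2/100$ for each triple. Suppose not. By \eqref{Q},
\[
b:=\sum_\nu\min(t^\nu,N-t^\nu)\le\frac2N\sum_\nu t^\nu(N-t^\nu)\le\frac{16\,\Sigma}{7N}<0.023N.
\]
Since $\sum_\nu t^\nu=3N$ and $b<N$, exactly three molecules have $t^\nu>N/2$, say $\nu=1,2,3$. After relabelling them and possibly exchanging the outer sites, we have $n_3^\nu\le n_1^\nu$ for $\nu=1,2$. Then $n_3^\nu\le\sqrt{Q^\nu}$ for these two molecules. The third site is occupied $N$ times in total, so the third molecule satisfies $N-n_3\le b+\sqrt{Q^1}+\sqrt{Q^2}$. For this molecule, \eqref{Q} gives
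\[
f\le\Bigl(\frac{ft}N-n_2\Bigr)+n_2+(N-t)\le\sqrt{Q^3}+N-n_3\le b+\sqrt{3\Sigma}<0.197N.
\]
This contradicts $f\ge N/5$ and proves the claim. Thus \eqref{excess} exceeds $qN^2/(200\ell)\ge N^2/1000$.

Finally, $\min(v,1)$ also satisfies \eqref{FK}, and its values on $X^2$ lie in $[-\frac12,1]$. Rescaling it to $[0,1]$ and using \eqref{dual}, we obtain $\binom N2\Delta\ge N^2/1500$. Hence $\Delta\ge1/750$. \qed

\section{Smooth densities and infinite branching}\label{S:smooth}

We return to the notation $k,s,n$ of Section \ref{S:finite}, and assume that $v$ is smooth on $(0,\infty)$. We shall construct infinitely many families of optimal molecules which all use one common region for one of their particles. The obstruction caused by two families sharing a region goes back to \cite{GKR19}. The construction of a single family by quadratic confinement of all particles but one appears, for $N=3$ and inverse powers, in \cite{OA26}. What we add is a way to produce infinitely many compatible families for arbitrary $v$ and $N$.

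\begin{proposition}\label{P:branch}
There are points $z_1,\dots,z_k$ and disjoint bounded open sets $U_1,\dots,U_k\subset\R^d$, where $U_2$ is a disjoint union of balls $U_2^j$ $(j\ge1)$ with centres $y_2^j$, such that the following holds.

\noindent{\rm a)} There are smooth diffeomorphisms $T_i^j$ from $U_2^j$ onto open subsets of $U_i$, with $T_2^j={\rm id}$, $T_3^j(y_2^j)=z_3$, and $T_i^j(y_2^j)\to z_i$ as $j\to\infty$.

\noindent{\rm b)} Let $\Gamma_j$ be the set of molecules which, for some $x\in U_2^j$, have $n_i$ particles at $T_i^j(x)$ for each $i$, in any order. There is a bounded continuous function $u$ on $U=\bigcup_iU_i$ with
\begin{equation}\label{cert}
c(x_1,\dots,x_N)\ge u(x_1)+\dots+u(x_N)\quad\text{on }U^N,
\end{equation}
and equality holds exactly on $\bigcup_j\Gamma_j$.
\end{proposition}

Again we derive the theorem first.

\head{Proof of Theorem \ref{T:smooth}.} {\it The density.} The maps $F_i^j=T_i^j\circ(T_3^j)^{-1}$ are defined near $z_3$, and $F_3^j={\rm id}$. The set $P$ of all points $F_i^j(z_3)$ and $z_i$ is countable and compact. We choose closed balls $A_1,A_2,\dots$ inductively, such that the maps $F_i^j$ with $j\le m$ are defined on $A_m$ and satisfy two conditions:
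\begin{itemize}
\item their images of $A_m$ avoid $P$ and the images from all earlier stages;
\item any two of them coincide on $A_m$ or map $A_m$ to disjoint sets.
\end{itemize}
To see that this is possible, note that the earlier images form a compact set disjoint from $P$. Our finitely many maps therefore send a neighbourhood of $z_3$ into its complement. The preimages of $P$ in this neighbourhood are countable and relatively closed, so some ball avoids them. Whenever two maps do not coincide on the ball, we pass to a small ball around a point at which they differ. The $A_m=F_3^1(A_m)$ are in particular disjoint.

Let $\sigma_m$ be a probability density whose square root is smooth and supported in the interior of $A_m$. Define $\gamma_m$ by drawing $x$ from $\sigma_m$ and, independently, $j$ uniformly from $\{1,\dots,m\}$, putting $n_i$ particles at $F_i^j(x)$, and symmetrizing. Its marginal is
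\[
\rho_m=\frac1{Nm}\sum_{j\le m}\sum_{i\le k}n_i\,(F_i^j)_\sharp\sigma_m.
\]
Each push-forward has a smooth square root, and any two are equal or have disjoint supports. So $\sqrt{\rho_m}$ is smooth. The $\rho_m$ have disjoint supports in the bounded set $U$. Choose $b_m>0$ with sum $1$, decaying so fast that $\sum_m\sqrt{b_m\rho_m}$ converges in $C^\infty$. Then $\rho=\sum_mb_m\rho_m$ satisfies $\sqrt\rho\in C_c^\infty$.

\smallskip\noindent{\it The minimizers.} The plan $\sum_mb_m\gamma_m$ is concentrated on $\bigcup_j\Gamma_j$. By \eqref{cert} it is optimal, with finite cost $N\int u\,d\rho$, and every optimal plan $\gamma$ is concentrated on the same set.

A molecule in $\bigcup_j\Gamma_j$ has exactly one particle in $U_2$, and this particle is in $U_2^j$ precisely when the molecule is in $\Gamma_j$. Under $\gamma|_{\Gamma_j}$, that particle therefore has distribution $N\rho|_{U_2^j}$. The particle in $U_3$ consequently has distribution
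\[
(T_3^j)_\sharp\bigl(N\rho|_{U_2^j}\bigr)=\sum_{m\ge j}\frac{b_m}m\,\sigma_m.
\]
On $A_m$ we have $\rho=b_m\sigma_m/N$. So the first marginal $\pi_j$ of $\gamma|_{\Gamma_j}$ satisfies
\[
\pi_j\le\frac Nm\,\rho\quad\text{on }A_m,\qquad\text{for all }j,m.
\]
Suppose that $\gamma$ is concentrated on $M$ graphs. Let $E_j$ be the set of $x$ such that one of the $M$ graph points over $x$ lies in $\Gamma_j$. Then $\pi_j$ is concentrated on $E_j$. As the $\Gamma_j$ are disjoint, each $x$ lies in at most $M$ of the sets $E_j$. Thus
\[
0<\rho(A_m)=\sum_j\pi_j(A_m\cap E_j)\le\frac{NM}m\,\rho(A_m),
\]
which is false for $m>NM$. \qed

\medskip
It remains to prove Proposition \ref{P:branch}. By \eqref{r12}, the open set $\{r>0:v(r)<v(0),\ v'(r)<0\}$ is nonempty. Pick $r_0$ in it such that either $v''(r_0)\ne0$, or $v''$ vanishes near $r_0$. Take $z_1,z_2,z_3$ as in Step 2 of Section \ref{S:finite}, and $z_4,\dots,z_k$ and $w$ from Lemma \ref{L:pin}. Near $z=(z_1,\dots,z_k)$ define
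\[
W(x_1,\dots,x_k)=\sum_{i<j}n_in_j\bigl(v(|x_i-x_j|)-v(|z_i-z_j|)\bigr).
\]
Let $W_{ij}$ be the $d\times d$ blocks of $D^2W(z)$. For $i\ne j$ we have $W_{ij}=-n_in_jH_{ij}$, with $H_{ij}$ as in \eqref{hess}.

\begin{lemma}\label{L:lin}
If $z_4,\dots,z_k$ are close enough to $z_1$, the following holds.

\noindent{\rm a)} The map $(h_1,h_2)\mapsto W_{31}h_1+W_{32}h_2$ is onto $\R^d$, and its kernel contains a pair with $h_1\cdot W_{12}h_2<0$.

\noindent{\rm b)} For all large $\lambda$, every $d\times d$ block $Y_i$ of
$Y=-\bigl((W_{ij})_{i,j\ne2}+\lambda I\bigr)^{-1}(W_{i2})_{i\ne2}$ is invertible.
\end{lemma}

\noindent{\bf Proof.} a) The range contains the two different hyperplanes $e_{13}^\perp$ and $e_{23}^\perp$, so the map is onto. Put $\kappa=r_0v''(r_0)/v'(r_0)$. For distinct $i,j\le3$, $W_{ij}$ is a positive multiple of $M_{ij}=I+(\kappa-1)e_{ij}e_{ij}^T$. Since $h_1,h_2$ can be rescaled, it suffices to treat the $M_{ij}$. They preserve the plane of the triangle, and in this plane $M_{12}=\operatorname{diag}(\kappa,1)$ and
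\[
M_{13},\,M_{23}=\frac14\begin{pmatrix}\kappa+3&\pm\sqrt3(\kappa-1)\\ \pm\sqrt3(\kappa-1)&3\kappa+1\end{pmatrix}.
\]
With the upper sign for $h_1$ and the lower sign for $h_2$, take
\[
h_1,h_2=\begin{cases}\bigl(\sqrt3(1-\kappa),\ \pm(\kappa+3)\bigr)&\text{if }\kappa\le1,\\[1mm] \bigl(\pm(3\kappa+1),\ \sqrt3(1-\kappa)\bigr)&\text{if }\kappa>1.\end{cases}
\]
In both cases $M_{13}h_1+M_{23}h_2=0$. The product $h_1\cdot M_{12}h_2$ equals $3\kappa(1-\kappa)^2-(\kappa+3)^2$ in the first case and $3(1-\kappa)^2-\kappa(3\kappa+1)^2$ in the second. Each expression is negative in its range of $\kappa$.

b) We have
\[
-\lambda Y_i=W_{i2}-\lambda^{-1}\sum_{j\ne2}W_{ij}W_{j2}+O(\lambda^{-2}).
\]
All distances $|z_i-z_2|$, $i\neq2$, are close to $r_0$. If $v''(r_0)\ne0$, then $W_{i2}$ is invertible and we are done.

Otherwise, each $W_{ij}$ with $i\ne j$ and $\{i,j\}\cap\{2,3\}\ne\emptyset$ is a positive multiple of the projection $\Pi_{ij}$ onto $e_{ij}^\perp$. Then $\det(-\lambda Y_i)=-c_i\beta_i\lambda^{-1}+O(\lambda^{-2})$, with $c_i>0$ and
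\[
\beta_i=\sum_{j\ne2}e_{i2}\cdot W_{ij}W_{j2}\,e_{i2}.
\]
The terms with $z_j$ on the line through $z_i$ and $z_2$ vanish. All sites except $z_3$ are collinear, so the remaining terms are those in which exactly one of $i,j$ equals $3$. There is at least one such term. In each of them $z_i,z_j,z_2$ is nearly equilateral, and for an equilateral triangle $e_{i2}\cdot\Pi_{ij}\Pi_{j2}e_{i2}=\frac38$. Hence $\beta_i>0$. \qed

\head{Proof of Proposition \ref{P:branch}.} {\it Step 1: reduction to two particles.} Fix disjoint closed balls $B_i$ centred at the $z_i$. Let $\lambda>\sup_{B_1\times\dots\times B_k}\|D^2W\|$, and put
\[
u_i(x)=\nabla_iW(z)\cdot(x-z_i)-\tfrac\lambda2|x-z_i|^2\qquad(i\ge3).
\]
The function $W-\sum_{i\ge3}u_i(x_i)$ is uniformly convex in $(x_3,\dots,x_k)$, and it is stationary in these variables at $z$. By the implicit function theorem, for $(x_1,x_2)$ near $(z_1,z_2)$ its unique minimizer $(X_i(x_1,x_2))_{i\ge3}$ over $B_3\times\dots\times B_k$ is smooth, and so is its minimum $G(x_1,x_2)$. At $(z_1,z_2)$ we have $X_i=z_i$ and $G=0$. Differentiating the stationarity equations at this point gives
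\[
\lambda\,DX_3\to-(W_{31},W_{32}),\qquad D^2_{12}G\to W_{12}\qquad(\lambda\to\infty).
\]
By Lemma \ref{L:lin}\,a), for large $\lambda$ the map $DX_3$ is onto and its kernel contains a pair with $h_1\cdot D^2_{12}G\,h_2<0$. Fix such a $\lambda$ for which Lemma \ref{L:lin}\,b) also holds.

\smallskip\noindent{\it Step 2: a curve of molecules through $z_3$.} Near $(z_1,z_2)$, the set $\{X_3=z_3\}$ is a manifold. It contains a smooth curve $(y_1(\tau),y_2(\tau))$ which passes through $(z_1,z_2)$ at $\tau=0$ with velocity $(h_1,h_2)$. Both $y_1$ and $y_2$ are injective near $0$. For $g(\tau,\tau')=G(y_1(\tau),y_2(\tau'))$ there is $\eta>0$ with $\partial_1\partial_2g\le-2\eta$ near $(0,0)$. Put
\[
\varphi_1(\tau)=\int_0^\tau\partial_1g(t,t)\,dt,\qquad\varphi_2(\tau)=g(\tau,\tau)-\varphi_1(\tau).
\]
For small $\tau,\tau'$ we obtain
\begin{equation}\label{mixed}
g(\tau,\tau')-\varphi_1(\tau)-\varphi_2(\tau')=\int_{\tau'}^\tau\bigl(\partial_1g(t,\tau')-\partial_1g(t,t)\bigr)\,dt\ge\eta(\tau-\tau')^2.
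\end{equation}
Let $\tau_j=2^{-j}\tau_0$ with $\tau_0>0$ small, and write $y_i^j=y_i(\tau_j)$.

\smallskip\noindent{\it Step 3: the families.} Define
\[
u_1^j(x)=\varphi_1(\tau_j)+\nabla_1G(y_1^j,y_2^j)\cdot(x-y_1^j)-\tfrac\lambda2|x-y_1^j|^2.
\]
The function $W-u_1^j(x_1)-\sum_{i\ge3}u_i(x_i)$ is uniformly convex in $(x_i)_{i\ne2}\in\prod_{i\ne2}B_i$. For $x_2=y_2^j$ it is stationary at $x_1=y_1^j$, $x_i=X_i(y_1^j,y_2^j)$ $(i\ge3)$, because $\nabla_1G=\nabla_1W$ there. Hence for $x_2$ near $y_2^j$ it has a unique minimizer $(T_i^j(x_2))_{i\ne2}$ and a minimum $u_2^j(x_2)$, both smooth. They satisfy
\[
T_1^j(y_2^j)=y_1^j,\qquad T_3^j(y_2^j)=z_3,\qquad u_2^j(y_2^j)=\varphi_2(\tau_j),
\]
and $T_i^j(y_2^j)\to z_i$ as $\tau_j\to0$. The derivative $DT_i^j(y_2^j)$ is given by the formula for $Y_i$, with $D^2W$ evaluated at a point within $O(\tau_0)$ of $z$. So for small $\tau_0$, every $T_i^j$ is a diffeomorphism near $y_2^j$. Set $T_2^j={\rm id}$.

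Let $\delta>0$. We choose, in this order, small open balls $U_i\subset B_i$ about $z_i$ for $i\ge3$, the number $\tau_0$, disjoint balls $U_1^j\subset B_1$ about $y_1^j$, and disjoint balls $U_2^j\subset B_2$ about $y_2^j$. For $i=1,2$ we put $U_i=\bigcup_jU_i^j$ and $u_i=u_i^j$ on $U_i^j$. Since $G$ is Lipschitz near $(z_1,z_2)$, we can arrange that:
\begin{itemize}
\item $U_i$ lies within distance $\delta$ of $z_i$, and $|u_i|<\delta$ on $U_i$, for all $i$;
\item each $T_i^j$ is a diffeomorphism on $U_2^j$ with image in $U_i$, and $T_1^j(U_2^j)\subset U_1^j$;
\item on $U_1^j\times U_2^{j'}$, the function $G-u_1-u_2$ differs from its value at the centres by less than $\eta(\tau_j^2+\tau_{j'}^2)/8$.
\end{itemize}
This gives a). For $j\ne j'$ we have $(\tau_j-\tau_{j'})^2\ge(\tau_j^2+\tau_{j'}^2)/8$, so \eqref{mixed} shows that $G-u_1-u_2>0$ on $U_1^j\times U_2^{j'}$. For $j=j'$ we use the definition of $u_2^j$. Altogether,
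\begin{equation}\label{Psi}
\Psi:=W-\sum_{i=1}^ku_i(x_i)\ge0\quad\text{on }U_1\times\dots\times U_k,
\end{equation}
with equality exactly when, for some $j$, we have $x_2\in U_2^j$ and $x_i=T_i^j(x_2)$ for all $i$.

\smallskip\noindent{\it Step 4: arbitrary molecules.} Put $u=w_i+u_i/n_i$ on $U_i$. Consider a molecule in $U^N$ with $n_i'$ particles in $U_i$. If $n'\ne n$, then $c-\sum u$ tends to $E(n')-w\cdot n'\in(0,\infty]$ as $\delta\to0$, uniformly over such molecules. So \eqref{cert} is strict for small $\delta$.

If $n'=n$ and $s=1$, then $c-\sum u=\Psi$, because $E(n)=w\cdot n$. If $n'=n$ and $s>1$, then $v$ is sticky and $k=3$. Denoting the particles by $\xi_1,\dots,\xi_s\in U_1$, $x_2\in U_2$ and $x_3\in U_3$, we have
\[
c-\sum u=\sum_{a<b}\bigl(v(|\xi_a-\xi_b|)-v(0)\bigr)+\frac1s\sum_{a=1}^s\Psi(\xi_a,x_2,x_3).
\]
For small $\delta$ all terms are nonnegative. In both cases, \eqref{Psi} shows that \eqref{cert} holds, with equality exactly on $\bigcup_j\Gamma_j$. This proves b). \qed

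\end{document}
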